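# Tight Inapproximability of Red-Blue Pebble Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Red-blue pebble games measure the data movement of a computation between a fast and a slow memory. We determine how well this cost can be approximated on DAGs with $n$ nodes and indegree $\Delta$. In the oneshot model, it is NP-hard to tell whether a constant number of red pebbles allows a cost of at most $\eta n$, or even $n^{1-\eta}$ red pebbles force a cost of $(2\Delta-2-\eta)n$, for any fixed $\eta>0$. A matching algorithm shows that the constant $2\Delta-2$ is optimal. The same holds when recomputation is allowed, and we obtain the exact approximation ratios of the nodel and compcost models. Under a quasi-polynomial assumption, the lower bound also excludes an additional factor of $2^{(\log n)^{1-\eta}}$. Finally, we derive from recent hardness results for cuts that cost $0$ is hard to distinguish from linear cost.

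## 1 Introduction

The running time of a computation often depends less on its arithmetic than on the traffic between cache and main memory. The red-blue pebble game [HK81] isolates this traffic. The computation is a directed acyclic graph (DAG), and the *inputs* of a node are its in-neighbors. A red pebble marks a value in fast memory, and a blue pebble marks a value in slow memory.

We use the rules of Papp and Wattenhofer [PW20]. The DAG is initially empty, and four kinds of steps are available:

1. **Load:** turn a blue pebble red.
2. **Store:** turn a red pebble blue.
3. **Compute:** make a node red, provided that all its inputs are red. This is always possible for a source.
4. **Delete:** take a pebble off the DAG.

A *pebbling* is a sequence of steps that ends with a pebble on every sink. Its *cost* is the number of loads and stores. We write $\mathrm{opt}(R)$ for the least cost of a pebbling that never has more than $R$ red pebbles. These rules form the *base* model. The *oneshot* model allows each node to be computed only once. Section 4 recalls two further models, *nodel* and *compcost*.

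The main theorem of [PW20] states that oneshot pebbling has no approximation ratio below 2 under the unique games conjecture. Böhnlein, Papp and Yzelman [BPY24] later excluded every finite ratio, and every additive error $n^{1-\eta}$, unless P = NP. They do so by showing that it is hard to decide whether $\mathrm{opt}(R)=0$. This leaves two questions. What is the best achievable error? And does the problem become easy if the algorithm may use a much larger cache than the optimum?

We answer both. Our main result, Theorem 6, states that for every fixed indegree $\Delta\ge2$ and every $\eta>0$ there is a constant $R_0$ for which it is NP-hard to distinguish

$$\mathrm{opt}(R_0)\le \eta n\qquad\text{from}\qquad \mathrm{opt}(\lfloor n^{1-\eta}\rfloor)\ge(2\Delta-2-\eta)\,n .$$

This holds in the oneshot and base models, and with a shift in the other two. The only complexity-theoretic ingredient is the PCP theorem.

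The idea is to let many long chains of nodes read a large table. Chains that are executed side by side share one pass over the table, and a cache much smaller than the table gives almost no other savings. Dependencies between the chains make it hard to decide which of them can share a pass. We study this scheduling problem in Section 5 and reduce it to pebbling in Section 6.

Section 7 extends the lower bound to much larger approximation factors. Section 8 gives an algorithm with additive error $(2\Delta-2+o(1))n$ whenever $\omega(1)\le R\le o(n)$, so the constant above is exact. Section 9 returns to instances of optimum 0, where we raise the gap of [BPY24] from $n^{1-\eta}$ to $\Omega(n)$. That section relies on two recent preprints; no other result does.

## 2 Related Work

Demaine and Liu [DL18] proved that the base model is PSPACE-complete and that nodel is NP-complete. Papp and Wattenhofer [PW20] compared the four models and proved the bound of 2 by a reduction from Vertex Cover. They also explained why their argument does not carry over to the other three models.

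The closest later work is [BPY24]. Besides the results above, it shows that with computation costs some ratio $1+\delta$ is NP-hard. Inapproximability was subsequently extended to partial computations [PSY25]. These statements give the algorithm the same cache as the optimum. NP-hardness with constantly many registers is classical in the related setting of code generation [AJU77].

On the positive side, Carpenter et al. [CRSS16] approximate oneshot pebbling on DAGs of bounded outdegree within $O(\log^{3/2}n)$, using $O(R\log^{3/2}n)$ red pebbles. Theorem 9 shows that such a guarantee is impossible for general outdegree, unless NP has quasi-polynomial algorithms.

Finding the least $R$ with $\mathrm{opt}(R)=0$ is essentially the register sufficiency problem. It has no constant-factor approximation under the small set expansion hypothesis [WAPL14]. Building on [OAI26], Bonnet [Bon26] recently proved constant-factor NP-hardness for the related undirected width parameters. However, register sufficiency has an $O(\log n)$-approximation [Ana26], so hardness for polynomially larger caches cannot come from instances of optimum 0.

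Our scheduling problem is a variant of class sequencing [Tov04, CFS07], loading time scheduling [BKN00] and typed loop fusion [Dar00]. Amplifying hardness by a product is a known method in this area, going back to shortest common supersequences [JL95], and we claim no novelty for it. Our two-jobs-per-vertex instance follows the two-level groups of [PW20], and our chains resemble one layer of their constant-degree gadget. The new points are a gap in which almost no batching is possible on the negative side, its transfer to pebbling without loss for a wide range of cache sizes, and the matching algorithm.

## 3 Basic tools and observations

Throughout, $n$ is the number of nodes of the DAG, $\Delta$ is its largest indegree, and $\sigma$ is its number of sinks. Logarithms have base 2. Since every node has a path to a sink, a pebbling computes every node at least once.

**Independent sets.** Let $\alpha(G)$ be the independence number of a graph $G$ on $N$ vertices. The problem $\mathrm{IS}(c,s)$ asks to distinguish $\alpha(G)\ge cN$ from $\alpha(G)\le sN$. We use two known results.

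- **(I1)** $\mathrm{IS}(c,s)$ is NP-hard for some constants $0<s<c<1$. This follows from the PCP theorem [FGLSS96, ALMSS98].
- **(I2)** $\mathrm{IS}(1/4,s)$ is NP-hard for every constant $0<s<1/4$. This follows from the 2-to-2 games theorem, which allows any $c<1-1/\sqrt2$ [KMS17, KMS18].

**Tables.** We need a set of values that can be neither cached nor cheaply recomputed. The H2C gadget of [PW20] is tailored to one value of $R$, whereas the following gadget works for all cache sizes at once. A *segment* is a sequence of consecutive steps, and its *moments* are the states just before and just after these steps.

**Lemma 1.** *For every $M\ge2$ one can construct, in time polynomial in $M$, a DAG $T$ of indegree at most 2 with $O(M\log^2M)$ nodes, of which $M$ are called* entries, *with the following property. Let $T$ be part of a DAG in which no edge enters $T$, and consider any pebbling with $P$ red pebbles. If every entry is red at some moment of a segment, then the segment contains at least $M-P$ loads of nodes of $T$.*

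We call $T$ a *table*. The lemma is proved in Appendix A.

## 4 Costs in the four models

In nodel, Step 4 is forbidden. In compcost, Step 3 costs a fixed $\epsilon\in(0,1)$. Table 1 assigns to each model a baseline $b$ and a trivial cost $\tau$, and lists the threshold that we prove.

| Model | $b$ | $\tau$ | Approximation threshold |
|---|---|---|---|
| base | $0$ | $\sigma$ | additive $(2\Delta-2)n$ |
| oneshot | $0$ | $\sigma$ | additive $(2\Delta-2)n$ |
| nodel | $1$ | $n$ | ratio $2\Delta-1$ |
| compcost | $\epsilon$ | $\epsilon n+\sigma$ | ratio $1+(2\Delta-2)/\epsilon$ |

*Table 1: The four models. The thresholds are tight for fixed $\Delta\ge2$ and $\omega(1)\le R\le n^{1-\Omega(1)}$.*

We can treat all models together by counting loads. Call a pebbling *simple* if it computes every node exactly once and never deletes.

**Lemma 2.** *The following hold in each model.*

*(a) A pebbling with $P$ red pebbles and $\lambda$ loads has cost at least $\tau+2\lambda-P$.*

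*(b) A simple pebbling with $\lambda$ loads can be efficiently converted into a pebbling of cost at most $\tau+2\lambda$ that uses no more red pebbles.*

*Proof.* (a) Blue pebbles are created only by stores, and each load consumes one. Hence the number of stores is at least $\lambda$ plus the final number of blue pebbles. This final number is at least $\sigma-P$, and in nodel it is at least $n-P$. In compcost, the computations cost at least $\epsilon n$ more.

(b) A simple pebbling has at most $\lambda+n$ stores, which settles nodel. In the other models, replace a store by a deletion whenever its node is not a sink and is never loaded afterwards. At most $\lambda+\sigma$ stores remain. ∎

## 5 Batching jobs

We now describe the scheduling problem behind our reduction. An *instance* $X$ is a nonempty finite set of jobs with a strict partial order $\prec$, where each job has a *type*. A *schedule* partitions the jobs into a sequence of nonempty *batches*, subject to two conditions:

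- all jobs in a batch have the same type;
- if $j\prec j'$, then the batch of $j$ comes strictly before the batch of $j'$.

Let $\mathrm{sch}(X)$ be the least number of batches, and let $\rho(X)=\mathrm{sch}(X)/|X|$. Note that $1/|X|\le\rho(X)\le1$.

A pebbling may interleave jobs arbitrarily. The next lemma shows that this is no more powerful than batching.

**Lemma 3.** *Suppose each job $j$ has a nonempty finite interval $I_j$ of integers, and $\max I_j<\min I_{j'}$ whenever $j\prec j'$. Then one can select at least $\mathrm{sch}(X)$ jobs so that selected jobs of the same type have disjoint intervals.*

*Proof.* Treat each type separately. Among its remaining jobs, select one whose interval ends first, say at the point $p$. Remove all remaining jobs of this type whose interval contains $p$, make them a batch, and label it $p$. Repeat until no job is left.

After each removal, the remaining intervals of this type begin after $p$. The selected intervals of a type are therefore disjoint.

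Now sort all batches by their labels, breaking ties arbitrarily. The label of the batch of $j$ lies in $I_j$, so this order respects $\prec$. We obtain a schedule with one batch per selected job. ∎

The *product* $X\otimes Y$ has as jobs the pairs $(j,i)$ with $j\in X$ and $i\in Y$. The type of a pair is the pair of the two types. We set $(j,i)\prec(j',i')$ if $j\prec j'$, or if $j=j'$ and $i\prec i'$.

**Lemma 4.** *We have $\mathrm{sch}(X\otimes Y)=\mathrm{sch}(X)\cdot\mathrm{sch}(Y)$, and hence $\rho(X\otimes Y)=\rho(X)\rho(Y)$.*

*Proof.* Given schedules of $X$ and $Y$, take the Cartesian products of their batches in lexicographic order. This proves the upper bound.

For the lower bound, number the batches of a schedule of $X\otimes Y$. Let $I_j$ be the smallest interval containing the numbers of all batches that meet $\{j\}\times Y$. These intervals satisfy the assumption of Lemma 3.

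If $j$ has type $a$, the batches meeting $\{j\}\times Y$ induce a schedule of $Y$. Thus $I_j$ contains at least $\mathrm{sch}(Y)$ batches with a type of the form $(a,\cdot)$. Count these batches for every job selected by Lemma 3. No batch is counted twice, because two selected jobs have different types or disjoint intervals. ∎

We now produce a gap in which $\rho$ is either close to 0 or close to 1.

**Lemma 5.** *Let $0<s<c<1$ and $0<\theta<1$, and let $k\ge1$ be an integer. Let $r$ be the least positive integer with $(c/s)^r\ge 2k/\theta$, and let $t=\lceil 2k\,c^{-r}\rceil$. From a graph $G$ on $N$ vertices one can construct, in time polynomial in $m$, an instance $X$ with $m=(2N^r)^t$ jobs and $2^t$ jobs of each type, such that*

$$\alpha(G)\ge cN\ \Rightarrow\ \rho(X)\le e^{-k},\qquad\qquad \alpha(G)\le sN\ \Rightarrow\ \rho(X)\ge1-\theta .$$

*Proof.* Let $G'$ be the graph on $r$-tuples of vertices of $G$, where two tuples are adjacent if they are adjacent in some coordinate. A set of tuples is independent exactly if all its projections are. Hence $\alpha(G')=\alpha(G)^r$.

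Define an instance $X_1$ with two jobs $v_1,v_2$ of type $v$ for each vertex $v$ of $G'$. For each edge $uv$, set $u_1\prec v_2$ and $v_1\prec u_2$.

In any schedule, the types that use only one batch form an independent set: for two adjacent such types, each batch would have to precede the other. Conversely, let $U$ be independent. We can first schedule the jobs $v_1$ with $v\notin U$, then the batches $\{u_1,u_2\}$ with $u\in U$, and finally the jobs $v_2$ with $v\notin U$. Therefore $\mathrm{sch}(X_1)=2N^r-\alpha(G)^r$.

Let $X$ be the product of $t$ copies of $X_1$. By Lemma 4,

$$\rho(X)=\Big(1-\tfrac12\big(\alpha(G)/N\big)^r\Big)^t .$$

If $\alpha(G)\ge cN$, this is at most $e^{-tc^r/2}\le e^{-k}$. If $\alpha(G)\le sN$, Bernoulli's inequality and $t\le4kc^{-r}$ show that it is at least

$$1-ts^r/2\ \ge\ 1-2k(s/c)^r\ \ge\ 1-\theta.\qquad∎$$

## 6 $(2\Delta-2)n$-inapproximability

We now prove our main result.

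**Theorem 6.** *Fix an integer $\Delta\ge2$ and $0<\eta<1$. There is a constant $R_0$ such that, in each of the four models, it is NP-hard to distinguish the following cases for a DAG of largest indegree $\Delta$:*

- $\mathrm{opt}(R_0)\le(b+\eta)\,n$;
- $\mathrm{opt}(\lfloor n^{1-\eta}\rfloor)\ge(b+2\Delta-2-\eta)\,n$.

The main step is a DAG whose optimal cost is determined by $\rho(X)$ and hardly depends on the cache size.

**Lemma 7.** *Fix integers $\Delta\ge2$ and $\kappa\ge5$. Let $X$ be an instance with $m$ jobs, at most $g$ of each type. One can construct in polynomial time a DAG of largest indegree $\Delta$ with $n=(1+o(1))m^{\kappa+3}$ nodes such that, in each model and for all $g+\Delta\le P\le m^{\kappa-1}$,*

$$\mathrm{opt}(P)=bn+(2\Delta-2+o(1))\,\rho(X)\,n .$$

*The $o(1)$ terms tend to 0 as $m\to\infty$, uniformly in $X$ and $P$.*

*Proof.* Write $\rho=\rho(X)$. Let $L$ consist of $m^2$ totally ordered jobs of a single type, and let $X'=L\otimes X$. In other words, $X'$ repeats $X$ in series $m^2$ times. It has $m^3$ jobs and at most $m$ types, and $\mathrm{sch}(X')=\rho m^3$ by Lemma 4. Jobs from different repetitions are comparable, so a batch of $X'$ has at most $g$ jobs.

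*Construction.* Let $\ell=m^\kappa$ and $M=(\Delta-1)\ell$. The DAG has three kinds of parts.

- For each type $a$, there is a separate table $T_a$ with $M$ entries. We split the entries into $\ell$ blocks of size $\Delta-1$.
- For each job $j$ of $X'$, of type $a$, there is a *chain* $x_{j,1},\dots,x_{j,\ell}$. The inputs of $x_{j,i}$ are $x_{j,i-1}$ and the $i$-th block of $T_a$.
- For each job $j$, there is a *connector* that supplies $x_{j,0}$. Let $j_1,\dots,j_p$ be the jobs preceding $j$ in $\prec$. The connector is a path $y_0,\dots,y_p$, where $y_0$ is a new source, and $y_i$ has the inputs $y_{i-1}$ and $x_{j_i,\ell}$. We set $x_{j,0}=y_p$.

This graph is acyclic and has largest indegree $\Delta$. The chains contain $m^{\kappa+3}$ nodes. The tables and connectors together contain

$$A=O(m^{\kappa+1}\log^2m)+m^6=o(m^{\kappa+2})$$

nodes, so $n=(1+o(1))m^{\kappa+3}$.

Since $\rho\ge1/m$, the quantities $A$, $P$ and $\sigma\le A+m^3$ are all $o(\rho n)$. In particular, $\tau=bn+o(\rho n)$. Moreover,

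$$M\cdot\mathrm{sch}(X')=(\Delta-1+o(1))\,\rho n .$$

By Lemma 2, it remains to give a simple pebbling with $(1+o(1))M\,\mathrm{sch}(X')$ loads, and to show that every pebbling needs $(1-o(1))M\,\mathrm{sch}(X')$ loads.

*Upper bound.* To compute a table node or a connector node, we load its inputs, compute it, and store all of these nodes. This takes at most two loads and three red pebbles. We begin by computing all tables in this way.

We then follow an optimal schedule of $X'$. Consider a batch of type $a$. The chains of all preceding jobs are finished, so we can compute the connectors of the jobs in the batch. We load $x_{j,0}$ for each of these jobs $j$, and do the following for $i=1,\dots,\ell$:

1. Load the $i$-th block of $T_a$.
2. For each job $j$ of the batch in turn, compute $x_{j,i}$ and store $x_{j,i-1}$.
3. Store the block.

Finally, we store the nodes $x_{j,\ell}$.

This pebbling is simple. It uses at most $g+(\Delta-1)+1\le P$ red pebbles, and at most $M\,\mathrm{sch}(X')+2A+m^3$ loads.

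*Lower bound.* Consider any pebbling with $P$ red pebbles, possibly with recomputation. Let $f(v)$ be the index of the step that computes $v$ for the first time. The function $f$ increases strictly along edges. Define

$$I_j=[\,f(x_{j,1}),\,f(x_{j,\ell})\,].$$

If $j\prec j'$, the connector of $j'$ gives a path from $x_{j,\ell}$ to $x_{j',1}$. Hence the intervals satisfy the assumption of Lemma 3.

Let $j$ have type $a$. The $i$-th block of $T_a$ is red just before step $f(x_{j,i})$, so every entry of $T_a$ is red at some moment of the segment $I_j$. By Lemma 1, this segment contains at least $M-P$ loads of nodes of $T_a$.

Sum this bound over the jobs selected by Lemma 3. No load is counted twice, since two selected jobs have disjoint tables or disjoint segments. The number of loads is thus at least

$$(M-P)\,\mathrm{sch}(X')\ \ge\ (1-1/m)\,M\,\mathrm{sch}(X').\qquad∎$$

*Proof of Theorem 6.* Take $c$ and $s$ from (I1). Let $\theta=\eta/(4\Delta)$, and choose $k$ with $e^{-k}\le\theta$. Then $r$ and $t$ in Lemma 5 are constants, so the instance $X$ has polynomial size. Set $R_0=2^t+\Delta$.

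Choose $\kappa\ge5$ with $(\kappa-1)/(\kappa+3)>1-\eta$, and apply Lemma 7 to $X$. Small graphs can be solved directly, so we may assume that $N$ is large. Then $R_0\le\lfloor n^{1-\eta}\rfloor\le m^{\kappa-1}$.

If $\alpha(G)\ge cN$, then $\rho(X)\le\theta$, and so $\mathrm{opt}(R_0)\le(b+\eta/2+o(1))n$. If $\alpha(G)\le sN$, then $\rho(X)\ge1-\theta$, and so

$$\mathrm{opt}(\lfloor n^{1-\eta}\rfloor)\ge(b+2\Delta-2-\eta/2-o(1))\,n.\qquad∎$$

**Corollary 8.** *Fix $\Delta\ge2$, $C\ge1$ and $0<\eta<1$. Unless P = NP, no polynomial-time algorithm achieves either of the following guarantees, even if $R$ is a sufficiently large constant and the output may use $n^{1-\eta}R$ red pebbles:*

- *cost at most $C\cdot\mathrm{opt}(R)+(2\Delta-2-\eta)n$ in the oneshot or base model;*
- *cost at most $\big(1+(2\Delta-2)/b-\eta\big)\cdot\mathrm{opt}(R)$ in the nodel or compcost model.*

*Proof.* Apply Theorem 6 with a parameter $\eta'<\eta$, and let $R\ge R_0$ be constant. For large $n$, we have $n^{1-\eta}R\le\lfloor n^{1-\eta'}\rfloor$. The first guarantee separates the two cases once $(C+1)\eta'<\eta$. The second does so for small enough $\eta'$, because

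$$\frac{b+2\Delta-2-\eta'}{b+\eta'}\ \longrightarrow\ 1+\frac{2\Delta-2}{b}\qquad\text{as }\eta'\to0.\qquad∎$$

## 7 Larger approximation factors

If we allow a quasi-polynomial reduction, the constant $C$ can be replaced by a function that exceeds every power of $\log n$.

**Theorem 9.** *Fix $\Delta\ge2$ and $0<\eta<1$, and assume that $\mathrm{NP}\not\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}\,n})$. In the oneshot and base models, no polynomial-time algorithm always finds a pebbling with at most $n^{1-\eta}R$ red pebbles and cost at most*

$$2^{(\log n)^{1-\eta}}\cdot\mathrm{opt}(R)+(2\Delta-2-\eta)\,n .$$

*Proof.* Choose $0<\beta\le\eta/4$ such that $1/\beta$ is an integer. We use (I2) with $c=1/4$ and $s=4^{-1-1/\beta}$, so that $(c/s)^\beta=1/c$. Apply Lemma 5 with $\theta=\eta/(4\Delta)$ and $k=\lceil\log N\rceil^{1/\beta}$. Then apply Lemma 7 with the same $\kappa$ as in the proof of Theorem 6.

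The minimality of $r$ gives $(c/s)^r=O(k)$. Hence $r=O(\log k)$ and $c^{-r}=O(k^\beta)$, and therefore $t=O(k^{1+\beta})$. Since $\log N\le k^\beta$, for large $N$ we obtain

$$\log n=O(t\,r\log N)=O(k^{1+2\beta}\log k)\le k^{1+3\beta}.$$

The reduction thus takes quasi-polynomial time. As $(1+3\beta)(1-\eta)\le1-\beta$, we also have $(\log n)^{1-\eta}\le k^{1-\beta}$.

Let $R=2^t+\Delta$. From $m\ge N^t$ we get $R=m^{o(1)}$, so $n^{1-\eta}R\le m^{\kappa-1}$ for large $N$. Lemma 7 therefore covers both $R$ and the cache size of the algorithm.

If $\alpha(G)\ge cN$, then $\mathrm{opt}(R)=O(e^{-k}n)$. Since $2^{k^{1-\beta}}e^{-k}\to0$, the algorithm returns a cost of at most $(2\Delta-2-\eta+o(1))n$. If $\alpha(G)\le sN$, its output costs at least $(2\Delta-2-\eta/2-o(1))n$. The algorithm would thus solve $\mathrm{IS}(c,s)$ in quasi-polynomial time. ∎

## 8 A matching algorithm

Loading all inputs of every node takes up to $\Delta n$ loads. We now show that nearly one load per node can always be saved, which matches Theorem 6.

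**Theorem 10.** *In each model, given a DAG with $\Delta\ge1$ and $R\ge\Delta+1$, one can find in polynomial time a pebbling with $R$ red pebbles and cost at most*

$$\mathrm{opt}(R)+(2\Delta-2)\,n+\frac{2n}{R-\Delta}+R .$$

*Proof.* We first fix the order of the computations, and then describe the loads and stores.

*The order.* A node is *ready* if it has not been computed but all its inputs have. Let $D$ be the set of computed nodes, and let $u$ be ready. The *cascade* $Q(D,u)$ is the smallest set $Q$ that contains $u$ and has the following closure property: if a node has at least one input in $Q$, and all its inputs lie in $D\cup Q$, then it lies in $Q$.

Cascades can be computed in polynomial time. They are also monotone: if $D\subseteq D'$ and $u$ is ready for both sets, then $Q(D',u)$ has the closure property for $D$, so $Q(D,u)\subseteq Q(D',u)$.

To *visit* a node $v$, compute it, and call the nodes that become ready in this step its *children*. Then visit the children recursively, always choosing next an unvisited child whose current cascade is smallest. We visit all sources in an arbitrary order. Every other node becomes ready exactly once, so this computes each node once and defines a spanning forest. The parent of a node in this forest is one of its inputs.

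The subtree of $u$ equals the cascade of $u$ at the start of its visit. Indeed, every node of the subtree belongs to the cascade by induction. Conversely, every node that becomes ready during the visit is computed during the visit, so the subtree has the closure property.

By monotonicity and our choice of the next child, the subtree sizes of the children of any node are nondecreasing in the order of visiting.

*The pebbling.* Let $h=R-\Delta$. Call a node *large* if its subtree has at least $h$ nodes, and *small* otherwise. We ensure that the parent of a node $u$ is red when the visit of $u$ begins, and proceed as follows.

1. Load the inputs of $u$ that are not red, compute $u$, and store the inputs just loaded.
2. If $u$ is large or is a last child, store its parent, if it has one.
3. Visit the children of $u$. If there are none, store $u$.
4. If $u$ is a large child but not a last child, load its parent again.

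This pebbling is simple. When a node $u$ is computed, every red node other than $u$ and its inputs is the parent of a small ancestor of $u$ in the forest. There are at most $h-1$ small ancestors, so we use at most $(h-1)+\Delta+1=R$ red pebbles.

Step 1 performs at most $\Delta-1$ loads per node. For Step 4, note that the large children of a node are visited last. A node with $d\ge1$ large children is therefore reloaded $d-1$ times in this step. The sum of these numbers is at most the number of leaves in the forest of large nodes. These leaves have disjoint subtrees of size at least $h$, so there are at most $n/h$ of them.

In total there are $\lambda\le(\Delta-1)n+n/h$ loads. Lemma 2(b) gives a cost of at most $\tau+2\lambda$, and Lemma 2(a) gives $\tau\le\mathrm{opt}(R)+R$. ∎

For $\omega(1)\le R\le o(n)$, the additive error is $(2\Delta-2+o(1))n$. In nodel and compcost we have $\mathrm{opt}(R)\ge bn-R$, so for fixed $\Delta$ the ratio is $1+(2\Delta-2)/b+o(1)$. The gap in Theorem 6 holds for every $R$ between $R_0$ and $n^{1-\eta}$, so this establishes all the thresholds in Table 1.

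## 9 Instances with optimum 0

In Theorem 6, the optimum of a positive instance is small but not zero. For cache sizes within a constant factor of each other, we can also get optimum 0 together with a linear gap, although not with the optimal constant.

We use the following result of Bonnet [Bon26], which rests on [OAI26]. It is Lemma 4 of [Bon26], together with the edge count at the end of its proof and the leaf order used in Section 6 of that paper.

> Let $w=40002$. For every fixed integer $h\ge2$, there are a constant $W$ and a polynomial-time map from 3-CNF formulas to loopless multigraphs with $N\ge h$ vertices and at most $WN^2$ edges, with the following properties. If the formula is satisfiable, some vertex order has at most $wN^2$ edges leaving each prefix. Otherwise, at least $h|S|(N-|S|)$ edges leave every vertex set $S$.

**Theorem 11.** *Assume the result above. For every integer $\mu\ge1$ there is a $\gamma>0$ such that, in the oneshot model, it is NP-hard to distinguish $\mathrm{opt}(R)=0$ from $\mathrm{opt}(\mu R)\ge\gamma n$. This holds for DAGs of indegree at most 2 and outdegree at most 4.*

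*Proof.* Take $h=8(3\mu w+1)$ and $R=3wN^2$. Create a source for each edge of the multigraph. For each vertex with incident edges $e_1,\dots,e_d$, create a path of $2d$ nodes whose $i$-th and $(d+i)$-th nodes have $e_i$ as an input. Call the $d$-th node the *midpoint* of the path. The DAG has five nodes per edge, so $n\le5WN^2$.

If the formula is satisfiable, compute the paths in the promised order. Compute each source at its first use, and delete each non-sink after its last use. While the path of a vertex $v$ is processed, every red source is an edge leaving the prefix just before $v$ or the prefix ending in $v$. Together with the finished sinks and two current path nodes, this needs at most $2wN^2+N+2\le R$ red pebbles. The cost is 0.

If the formula is unsatisfiable, there are no isolated vertices. Consider any pebbling at a moment when exactly $\lfloor N/2\rfloor$ midpoints have been computed, and let $S$ be the set of their vertices. Every edge leaving $S$ has already been used by one path, and is still needed in the second half of another. Its source cannot be recomputed, so it carries a pebble.

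There are at least $hN^2/8=\mu R+N^2$ such edges. With $\mu R$ red pebbles, at least $N^2$ of them are blue. The cost is therefore at least $N^2\ge n/(5W)$. ∎

## A Details of the table gadget

The *black pebble game* has pebbles of a single color and allows only Steps 3 and 4. We use two classical constructions.

- For every $q\ge2$, one can construct in time polynomial in $q$ a DAG of indegree at most 2 with $O(q\log q)$ nodes, in which some node cannot be pebbled with $q$ black pebbles. These are the graphs of [PTC77], built with the explicit superconcentrators of [GG81].
- For every power of two $K\ge2$, the Beneš network [Ben65] is an explicit DAG of indegree at most 2 with $O(K\log K)$ nodes, $K$ sources and $K$ sinks. Any set of sources can be joined to any equally large set of sinks by node-disjoint paths.

Attaching such a network to a hard DAG is a familiar device; see for example [BLZ20]. The last step of the proof, which keeps a small set permanently pebbled, is in the spirit of [HPV77].

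*Proof of Lemma 1.* Let $H$ be the first DAG for $q=3M$, so that $|H|>3M$. Take a Beneš network with $|H|\le K<2|H|$, and identify the nodes of $H$ with distinct sources of the network. Declare $M$ sinks of the network to be the entries. The resulting DAG $T$ has indegree at most 2 and $O(M\log^2M)$ nodes.

Suppose that every entry is red at some moment of a segment, but the segment has fewer than $M-P$ loads in $T$. In particular, $P<M$. Let $Z$ be the set of nodes of $T$ that are red at the start of the segment or are loaded during it. Then $|Z|<M$.

Let $B$ be the set of nodes of $H$ from which every path to an entry meets $Z$, counting the endpoints of the path. Clearly $Z\cap H\subseteq B$. We claim that $|B|\le|Z|$. Otherwise, the network joins $|Z|+1\le M$ nodes of $B$ to entries by disjoint paths, and one of these paths avoids $Z$.

If a node of $T\setminus Z$ is red at some moment of the segment, it was computed during the segment, and its inputs were red at that time. Apply this observation backwards along a path that avoids $Z$ and ends in an entry. It follows that every node of $H\setminus B$ is computed during the segment.

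We now pebble each node $v$ of $H$ in the black game, in topological order. After treating a node, we keep pebbles only on the nodes of $B$ treated so far. There are two cases.

*Case $v\notin B$.* Let $Y$ consist of $v$ and its ancestors outside $B$. Replay the segment until $v$ is computed, keeping black pebbles on exactly those nodes of $Y$ that are red.

Since $Y\cap Z=\emptyset$, no node of $Y$ is red initially, and such a node becomes red only by a computation. Each input of that computation is either a red node of $Y$, or an ancestor of $v$ in $B$, which is already pebbled. The replay is therefore legal, and it uses at most $P$ additional pebbles.

*Case $v\in B$.* Each of the at most two inputs of $v$ is either already pebbled, or can be pebbled as in the first case. We pebble them one after the other, keeping the first, and then pebble $v$. This uses at most $P+3$ additional pebbles.

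Thus every node of $H$ can be pebbled with at most $|B|+P+3\le2M+1\le3M$ black pebbles. This contradicts the choice of $H$. ∎

## B Other conventions for loads and stores

In [HK81] and [BPY24], loads and stores copy a value instead of moving it. In [HK81], moreover, the sources start blue and the sinks must end blue.

The lower bound on loads in Lemma 7 is unaffected, because it only uses that a node becomes red by a load or a computation. The pebbling in the upper bound needs at most one more load per source and one more store per sink, which is $o(\rho n)$ in total.

Hence the oneshot and base statements of Theorems 6 and 9 also hold under these conventions, with $\Delta-1$ in place of $2\Delta-2$. We do not claim that the constant $\Delta-1$ is optimal there.
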